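\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\bar\partial}
\newcommand{\bsr}{\operatorname{bsr}}
\newcommand{\tsr}{\operatorname{tsr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qand}{\quad\text{and}\quad}

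\title[Stable rank of multiplier algebras]{Stable rank of multiplier algebras\\ of Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a form of Treil's theorem on the stable rank of $H^\infty$ in which the local variance of the solution is dominated, at every point of the disk, by that of the data. It follows that the multiplier algebra of every Dirichlet space with a superharmonic weight has Bass stable rank one, with bounds independent of the weight. We also put Carleson embeddings into block triangular form with respect to a nest, and obtain a paving estimate. This is used to approximate every multiplier of the classical Dirichlet space, in norm, by polynomial multiples of invertible multipliers. Thus the multiplier algebra of the Dirichlet space has Bass stable rank $1$ and topological stable rank $2$.
\end{abstract}

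\maketitle

\section{Introduction}

Bass \cite{B} introduced the stable rank of a ring as a tool in algebraic K-theory, and Rieffel \cite{R} gave a topological counterpart for Banach algebras. For an algebra of analytic functions, the corona problem asks which tuples generate the algebra as an ideal. The stable ranks tell whether such tuples can be shortened, and whether they are generic. In this paper we compute both ranks for the multiplier algebra of the Dirichlet space. We also compute the Bass stable rank for all superharmonically weighted Dirichlet spaces.

Let $\fA$ be a commutative unital Banach algebra. A tuple $(f_1,\dots,f_n)$ in $\fA^n$ is \textit{unimodular} if $\sum f_ix_i=1$ for some $x_i\in\fA$. The \textit{Bass stable rank} $\bsr(\fA)$ is the least $n$ such that for each unimodular $(f_1,\dots,f_n,g)$, some tuple $(f_1+a_1g,\dots,f_n+a_ng)$ is unimodular. The \textit{topological stable rank} $\tsr(\fA)$ is the least $n$ such that the unimodular $n$-tuples are dense in $\fA^n$. Either number may be infinite.

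The disk algebra has Bass stable rank one, by Jones, Marshall and Wolff \cite{JMW} and Corach and Su\'arez \cite{CS}. One can exploit the density of the polynomials there. The case of $H^\infty$ lies much deeper.

\begin{thm}[Treil \cite{T}, Su\'arez \cite{S}]\label{T:known}
$\bsr(H^\infty)=1$ and $\tsr(H^\infty)=2$.
\end{thm}

Neither statement passes to subalgebras. Indeed, Mortini \cite{M} found a subalgebra of $H^\infty$ of infinite Bass stable rank.

For a positive superharmonic function $\omega$ on the unit disk $\bD$, let $\D_\omega$ be the space of all $\phi\in H^2$ with
\[
 \|\phi\|_{\D_\omega}^2=\|\phi\|_{H^2}^2+\int_\bD|\phi'|^2\,\omega\,dA<\infty ,
\]
and let $\M_\omega$ be its multiplier algebra. This class was studied by Aleman \cite{Al}. The weight $\omega=1$ yields the Dirichlet space $\D$, whose multiplier algebra we denote by $\M$. The weights $(1-|z|^2)^\alpha$, $0\le\alpha\le1$, yield the usual scale from $\D$ to $H^2$. Harmonic weights yield Richter's spaces $D(\mu)$ \cite{Ri}.

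The corona theorem for $\M$ is due to Tolokonnikov \cite{To}. It was extended by Xiao \cite{X}, Trent \cite{Tr} and Luo \cite{L2}. This raises the problem of whether Theorem~\ref{T:known} holds for $\M$. Like $H^\infty$, this algebra has $\ell^\infty$ as a quotient \cite{Ax}, so the polynomials are far from dense. In addition, its norm involves a Carleson condition of capacitary type \cite{St}, which any construction has to respect. The closest earlier result we know is Luo's theorem \cite{L1} that the multiplier algebra of $D(\mu)$ has Bass stable rank one when $\mu$ is a finite sum of point masses. To our knowledge, neither rank of $\M$ was known to be finite. We prove that
\[
 \bsr(\M_\omega)=1\ \text{ for every }\omega \qand \tsr(\M)=2 .
\]

Parts of our argument resemble the work of Davidson and Ji \cite{DJ} on nest algebras. They attach numerical bounds to the stable rank. Unlike the rank itself, these bounds survive $\ell^\infty$ direct sums and weak limits of finite truncations \cite[Section~4]{DJ}. They then use a block triangular form to isolate a direct sum of simple problems, which are solved with one common bound. We adapt their numerical bounds to the Bass stable rank in Section~\ref{S:quant}, although we need none of their theorems.

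For the Bass stable rank, the useful bound is a pointwise one. Given corona data $f,g\in H^\infty$, we find $a$ such that $f+ag$ is invertible and the variance of $a$ with respect to each harmonic measure is dominated by the variances of $f$ and $g$ (Theorem~\ref{T:variance}). This one function $a$ lies in every $\M_\omega$ which contains $f$ and $g$. As in \cite{T}, we extend a logarithm of $f$ from the set where $g$ is small, and then solve a $\dbar$ equation. The new ingredient is an explicit vector field which replaces Treil's system of contours and slits. In particular, we get a short proof of his theorem.

The topological stable rank requires perturbations of small multiplier norm, and this calls for a different argument. The level sets of a potential define a nest in a Sobolev space, and the Carleson embedding is block triangular with respect to it. The blocks near the diagonal are small. What remains is an $\ell^\infty$ family of scalar problems. We solve these with a uniform bound for each truncation, and pass to a limit. The outcome is that the products $pu$, with $p$ a polynomial and $u$ invertible, are dense in $\M$ (Theorem~\ref{T:dense}). We do not determine $\tsr(\M_\omega)$ for the other weights.

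We end with some notation. Integrals over plane sets are taken with respect to area measure $dA$, which is usually omitted. For a function $\mu\ge0$, put $\mu(E)=\int_E\mu$. We write $|\nabla F|^2=|F_x|^2+|F_y|^2=2|\partial F|^2+2|\dbar F|^2$. Harmonic measure on $\bT$ for $\zeta\in\bD$ is $m_\zeta$. The Poisson integral and the Green potential are
\[
 P\psi(\zeta)=\int\psi\,dm_\zeta \qand
 G\nu(\zeta)=\frac1{2\pi}\int_\bD\log\Big|\frac{1-\bar\zeta z}{\zeta-z}\Big|\,\nu(z)\,dA(z).
\]
Call $F$ \textit{regular} if it belongs to the Sobolev space $W^{2,4}(\bD)\subset C^1(\ol\bD)$. Smooth functions of regular functions are regular, and $G\nu$ is regular if $\nu\in L^4$. Green's formula $PF-F=G(\Delta F)$ holds for regular $F$. The letter $C$ denotes a constant which may change from line to line, and which is absolute unless we say otherwise. Our references for function theory and for Sobolev spaces are \cite{G} and \cite{GT}.

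\section{Local variance}\label{S:variance}

This section shows that two standard constructions of bounded functions can be carried out with control of the following quantity.

\begin{defn}
The \textit{local variance} of $\psi\in L^2(\bT)$ is the function
\[
 V_\psi(\zeta)=\min_{c\in\bC}\int|\psi-c|^2\,dm_\zeta
 =P(|\psi|^2)(\zeta)-|P\psi(\zeta)|^2,\qquad \zeta\in\bD .
\]
For a function on $\bD$, the notation refers to its boundary values.
\end{defn}

Clearly $V_\psi(\zeta)^{1/2}$ is a seminorm. Also $2V_\psi(\zeta)$ is the integral of $|\psi(x)-\psi(y)|^2$ against $m_\zeta\times m_\zeta$. So if $\Phi$ is $L$-Lipschitz on the range of $(\psi_1,\dots,\psi_n)$, then
\begin{equation}\label{E:lip}
 V_{\Phi(\psi_1,\dots,\psi_n)}\le L^2(V_{\psi_1}+\dots+V_{\psi_n}).
\end{equation}
Let $\psi_-$ be the component of $\psi$ in $L^2\ominus H^2$. The Littlewood--Paley identity gives
\begin{equation}\label{E:LP}
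 V_\psi=2G(|\nabla P\psi|^2) \qand V_{\psi_-}=4G(|\dbar P\psi|^2)\le V_\psi .
\end{equation}
In particular, $V_f=4G(|f'|^2)$ for $f\in H^2$.

An inequality between potentials yields an inequality between Carleson embeddings.

\begin{lem}\label{L:dominate}
Let $\mu,\nu\ge0$ be measurable functions on $\bD$ with $G\nu\le G\mu\le K$. Then for every positive superharmonic $\omega$ and every $\phi\in H^2$,
\[
 \int|\phi|^2\nu\omega\le4\int|\phi|^2\mu\omega+24eK\int|\phi'|^2\omega .
\]
\end{lem}

\begin{proof}
First recall Uchiyama's lemma: if $G\nu\le K$, then $G(|\phi|^2\nu)\le eK\,P(|\phi|^2)$. By Fatou's lemma, it suffices to check this for bounded $\nu$ and polynomial $\phi$. In that case, put $q=G\nu/K$, and apply Green's formula to $e^{-q}|\phi|^2$, using
\[
 \Delta(e^{-q}|\phi|^2)=e^{-q}\big(4|\phi'-\phi\,\partial q|^2+K^{-1}|\phi|^2\nu\big)
 \ge(eK)^{-1}|\phi|^2\nu .
\]

Now use Uchiyama's lemma for $\phi-\phi(\zeta)$, once with $\nu$ and once with $\mu$. At the point $\zeta$, we obtain
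\[
 G(|\phi|^2\nu)\le2|\phi(\zeta)|^2G\mu+2eKV_\phi\le4G(|\phi|^2\mu)+6eKV_\phi .
\]
This is the desired inequality when $\omega$ is the Green function with pole $\zeta$. Integration over $\zeta$ gives it for the Green potential of any positive measure. Finally, $\omega$ is the increasing limit of the potentials $\min\{\omega,n\log(1/|z|)\}$.
\end{proof}

Let $H_\psi\phi=(\psi\phi)_-$ be the Hankel operator on $H^2$ with symbol $\psi\in L^\infty$. The theorems of Nehari and Fefferman, the latter stated with the Garsia norm, say that
\begin{equation}\label{E:nehari}
 \|H_\psi\|=\dist(\psi,H^\infty)\le C\sup V_{\psi_-}^{1/2},
\end{equation}
and the distance is attained \cite[Chapters IV and VI]{G}. The next lemma uses the unimodular symbols of Adamyan, Arov and Krein. It is a form of their known hereditary properties, which go back to Peller and Khrushchev and to Volberg and Tolokonnikov; see \cite[Chapter~7]{P}. We include a proof of the version that we need.

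\begin{lem}\label{L:AAK}
For each $\psi\in L^\infty(\bT)$, there is a function $v\in\psi+H^\infty$ such that
\[
 \|v\|_\infty\le C\sup V_{\psi_-}^{1/2} \qand V_v\le16V_{\psi_-}.
\]
\end{lem}

\begin{proof}
Write $H=H_\psi$. If $H=0$, take $v=0$. Otherwise scale so that $\|H\|=1/2$. By \eqref{E:nehari}, the first estimate will follow from $\|v\|_\infty=1$.

The Hankel operator with symbol $\bar z(\psi+c)$ has norm $\dist(\psi+c,zH^\infty)$. This is a continuous unbounded function of $c\in\bC$ with infimum $1/2$, so it takes the value $1$. Hence there is a $v\in\psi+H^\infty$ with $\|v\|_\infty=\|H_{\bar zv}\|=1$. Since $H_{\bar zv}^*H_{\bar zv}-H^*H$ has rank one, $H_{\bar zv}$ attains its norm at some $F\ne0$. It follows that $|v|=1$ a.e., and that $vF=\ol E$ for some $E\in H^2$.

Transferring the inner factor of $F$ to $E$, we may suppose that $F$ is outer. As $|E|=|F|$ on $\bT$, we have $|E|\le|F|$ on $\bD$, and so $V_F\le V_E$.

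Fix $\zeta$, and let $k_\zeta$ be the normalized Szeg\H{o} kernel. For $y\in L^2$, we have $(yk_\zeta)_-=(y_--Py_-(\zeta))k_\zeta$, which has norm $V_{y_-}(\zeta)^{1/2}$. Therefore at $\zeta$,
\begin{align*}
 V_E^{1/2}=\|H(Fk_\zeta)\|
 &\le|F(\zeta)|\,\|Hk_\zeta\|+\tfrac12\|(F-F(\zeta))k_\zeta\|\\
 &=|F(\zeta)|V_{\psi_-}^{1/2}+\tfrac12V_F^{1/2}.
\end{align*}
Thus $V_F^{1/2}\le V_E^{1/2}\le2|F(\zeta)|V_{\psi_-}^{1/2}$. Finally,
\[
 F(\zeta)v-\ol{E(\zeta)}=v\,(F(\zeta)-F)+\ol{E-E(\zeta)} .
\]
So $|F(\zeta)|V_v^{1/2}\le V_F^{1/2}+V_E^{1/2}\le4|F(\zeta)|V_{\psi_-}^{1/2}$, and $F(\zeta)\ne0$.
\end{proof}

Without the estimate for $V_v$, part (ii) below is Wolff's lemma \cite[Chapter VIII]{G}.

\begin{lem}\label{L:wolff}
Let $\Gamma$ be a function on $\bD$ with $0\le\Gamma\le K$.
\begin{enumerate}
\item If $F$ is regular and $G(|\nabla F|^2+|\Delta F|)\le\Gamma$, then $V_F\le4(1+K)\Gamma$.
\item Let $\Theta$ be Lipschitz on $\ol\bD$, with $G(|\Theta|^2+|\partial\Theta|)\le\Gamma$. Then $\dbar v=\Theta$ has a solution $v\in C^1(\ol\bD)+H^\infty$ such that $\|v\|_{L^\infty(\bT)}\le C_K$ and $V_v\le C_K\Gamma$, where $C_K$ depends only on $K$.
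\end{enumerate}
\end{lem}

\begin{proof}
For regular $F$, put $q=PF-F=G(\Delta F)$. Since $q=0$ on $\bT$, Green's formula gives $G(\Delta|q|^2)\le0$. Now $\Delta|q|^2=2|\nabla q|^2-2\re(\bar q\Delta F)$, so
\begin{equation}\label{E:q}
 G(|\nabla q|^2)\le\big\|G(|\Delta F|)\big\|_\infty\,G(|\Delta F|).
\end{equation}
Part (i) follows from this and $V_F=2G(|\nabla F+\nabla q|^2)$.

For (ii), let $F$ be the Cauchy transform of a compactly supported Lipschitz extension of $\Theta$. Then $F$ is regular, $\dbar F=\Theta$ and $\Delta F=4\partial\Theta$. By \eqref{E:LP} and \eqref{E:q},
\[
 V_{F_-}=4G(|\Theta+\dbar q|^2)\le8\Gamma+4G(|\nabla q|^2)\le(8+64K)\Gamma .
\]
Apply Lemma~\ref{L:AAK} to $F|_\bT$.
\end{proof}

\section{Quantitative measurement of bsr}\label{S:quant}

The following is a Bass version of the stable range function of \cite{DJ}.

\begin{defn}
Let $\fA$ be a commutative unital Banach algebra, and let $0<t\le1$. Define $\beta(\fA,t)$ to be the infimum of all $K$ with this property: if $\|f\|,\|g\|\le1$ and $xf+yg=1$ with $\|x\|+\|y\|\le1/t$, then there is an $a\in\fA$ with $\|a\|\le K$ such that $f+ag$ has an inverse of norm at most $K$.
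\end{defn}

\begin{prop}\label{P:sum}
If $\sup_k\beta(\fA_k,t)<\infty$ for all $0<t\le1$, then each $\fA_k$ has Bass stable rank one, and so does their $\ell^\infty$ direct sum.
\end{prop}

\begin{proof}
Scale a unimodular pair in the direct sum into the unit ball. Then all of its coordinates satisfy the hypothesis of the definition with a common $t$. The resulting elements $a_k$ and $(f_k+a_kg_k)^{-1}$ form bounded families. A single algebra is a special case.
\end{proof}

We now relate multiplier norms to local variance. For $f$ holomorphic on $\bD$, set
\[
 N_\omega(f)^2=\sup\Big\{\int|\phi f'|^2\omega:\|\phi\|_{\D_\omega}\le1\Big\}.
\]
The multiplier norm dominates the supremum norm. So the product rule gives
\begin{equation}\label{E:norm}
 \max\{\|f\|_\infty,\tfrac12N_\omega(f)\}\le\|f\|_{\M_\omega}\le\|f\|_\infty+N_\omega(f).
\end{equation}
Hence a multiplier $u$ with $|u|\ge c>0$ on $\bD$ is invertible, and
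\begin{equation}\label{E:inverse}
 \|u^{-1}\|_{\M_\omega}\le c^{-1}+2c^{-2}\|u\|_{\M_\omega}.
\end{equation}

\begin{prop}\label{P:solid}
Let $f,g$ lie in the unit ball of $\M_\omega$. If $a\in H^\infty$ satisfies $\|a\|_\infty\le K$ and $V_a\le K^2(V_f+V_g)$, then $\|a\|_{\M_\omega}\le CK$.
\end{prop}

\begin{proof}
Take $\nu=K^{-2}|a'|^2$ and $\mu=|f'|^2+|g'|^2$. Then $G\nu\le G\mu\le1/2$. Lemma~\ref{L:dominate} shows that
\[
 K^{-2}N_\omega(a)^2\le4N_\omega(f)^2+4N_\omega(g)^2+12e .
\]
Now use \eqref{E:norm}.
\end{proof}

\begin{rem}\label{R:limits}
By Fatou's lemma, the quantities $V_f(\zeta)$, $\|f'\|_2$ and $\|f\|_{\M_\omega}$ are lower semicontinuous under locally uniform convergence of holomorphic functions. So bounds for them, proved uniformly for a family of truncated problems, pass to a limit provided by Montel's theorem.
\end{rem}

\section{Bass stable rank of multiplier algebras}\label{S:bass}

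In this section, $0<\delta\le1$ is fixed and $C$ may depend on $\delta$.

The zeros of $f$ are what prevent us from extending $\log f$ beyond the set where $g$ is small. We carry them out to the circle along a flow which avoids that set. The flow is that of a Doob $h$-transform, but the proof uses no probability.

\begin{lem}\label{L:log}
Let $f,g$ lie in the unit ball of $H^\infty$, with $g$ non-constant and $\max\{|f|,|g|\}\ge\delta$ on $\bD$. Then there is a function $U$ on $\bD$ with locally Lipschitz gradient such that
\begin{enumerate}
\item $|\re U|\le C$;
\item $e^U=f$ on $\{|g|<\delta/8\}$;
\item $G(|\nabla U|^2+|\Delta U|)\le C(V_f+V_g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\ep\in(\delta/4,\delta/3)$ which is not the modulus of a critical value of $g$. Set
\[
 W=\{z\in\bD:|g(z)|>\ep\} \qand h=\log^+(|g|/\ep).
\]
Then $h$ is harmonic on $W$, $0\le h\le C$ and $|\nabla h|\le C|g'|$.

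Fix a smooth radial subharmonic function $\ell$ on $\bC$ with $\ell(w)=\log|w|$ for $|w|\ge\delta/2$. Put $\alpha=\ell(f)$ and $\nu=\Delta\alpha$. Then
\[
 |\alpha|\le C,\qquad |\nabla\alpha|\le C|f'| \qand 0\le\nu\le C|f'|^2 .
\]
On the support of $\nu$, we have $|g|\ge\delta$, and hence $h\ge1$.

Let $p$ be the potential of $\nu/h$ for the Green function $G_W$ of the open set $W$, extended by zero to $\bD$. Then $\Delta p=-\nu/h$ on $W$, and
\begin{equation}\label{E:p}
 0\le p\le G\nu\le CV_f\le C .
\end{equation}
Near a point where $|g|=\ep$, the function $\log g$ is a conformal coordinate in which $W$ is a half disk, and $\nu$ vanishes there. For $z$ in the support of $\nu$, the function $G_W(\cdot,z)$ extends harmonically across the diameter by odd reflection. So does $p$, by Fubini's theorem and the mean value property. Thus $p$ and $h$ are smooth on $W$ up to $\bD\cap\partial W$, and they vanish off $W$. It follows that $\nabla(p^2)$ and the vector field
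\[
 X=p\nabla h-h\nabla p
\]
are locally Lipschitz on $\bD$ and vanish off $W$.

We claim that
\begin{equation}\label{E:gradp}
 G(|\nabla p|^2)\le CV_f .
\end{equation}
Indeed, $\Delta(p^2)=2|\nabla p|^2-2p\nu/h$ a.e. Apply Green's formula to $p^2$ on the disk of radius $r$, and let $r\to1$. The boundary term tends to zero, because $p^2\le CG\nu$ and the circular means of a potential tend to zero. Hence $G(|\nabla p|^2)\le G(p\nu/h)$, and \eqref{E:p} yields the claim.

On $W$ we have $\operatorname{div}X=p\Delta h-h\Delta p=\nu$. So $\operatorname{div}X=\nu$ a.e.\ on $\bD$, and $Y=\nabla\alpha-X$ is divergence free. Therefore there is a real function $\theta$ on $\bD$ with $\nabla\theta=(-Y_2,Y_1)$. It satisfies
\[
 |\nabla\theta|\le C(|f'|+|g'|+|\nabla p|) \qand
 |\Delta\theta|=|\operatorname{curl}X|\le2|\nabla p|\,|\nabla h| .
\]
By \eqref{E:gradp}, the function $\alpha+i\theta$ satisfies (i) and (iii).

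On $\{|g|<\ep\}$, we have $X=0$ and $\alpha=\log|f|$, so $\alpha+i\theta$ is holomorphic. On this set $e^{\alpha+i\theta}/f$ is holomorphic and has modulus one. Hence it equals $e^{is}$ for a locally constant function $s$ with values in $[0,2\pi)$. Take a smooth real function $b$ on $\bC$, equal to $1$ for $|w|\le\delta/8$ and to $0$ for $|w|\ge\delta/5$. Then $s\,b(g)$, extended by zero, is smooth on $\bD$. Its Laplacian and the square of its gradient are bounded by $C|g'|^2$. So $U=\alpha+i\theta-is\,b(g)$ has all three properties.
\end{proof}

\begin{thm}\label{T:variance}
Let $f,g$ lie in the unit ball of $H^\infty$, with $\max\{|f|,|g|\}\ge\delta$ on $\bD$. Then there is an $a\in H^\infty$ such that
\[
 |a|\le C,\qquad |f+ag|\ge1/C \qand V_a\le C(V_f+V_g)
\]
on $\bD$, where $C$ depends only on $\delta$.
\end{thm}

\begin{proof}
If $g$ is constant, take $a=(1-f)/g$ when $|g|\ge\delta$, and $a=0$ otherwise. So suppose that $g$ is non-constant, and take $U$ from Lemma~\ref{L:log}.

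For $0<r<1$, write $F_r(z)=F(rz)$, and put $\Gamma=(V_f+V_g)_r\le2$. The Green function of $r\bD$ is smaller than that of $\bD$. Hence
\[
 V_{f_r}+V_{g_r}\le\Gamma \qand G(|\nabla U_r|^2+|\Delta U_r|)\le C\Gamma .
\]
By Lemma~\ref{L:wolff}(i), $V_{U_r}\le C\Gamma$. The exponential is Lipschitz on a vertical strip, so $V_{\exp U_r}\le C\Gamma$ too.

The function $U_r$ is holomorphic where $|g_r|<\delta/8$. So $\Theta=\dbar U_r/g_r$, taken to be zero on that set, is Lipschitz on $\ol\bD$. Since
\[
 \partial\Theta=\frac{\Delta U_r}{4g_r}-\frac{g_r'\,\dbar U_r}{g_r^2},
\]
we have $G(|\Theta|^2+|\partial\Theta|)\le C\Gamma$. Let $v$ be the solution of $\dbar v=\Theta$ given by Lemma~\ref{L:wolff}(ii). Then $\Lambda=U_r-g_rv$ is a bounded holomorphic function. We have $|\re\Lambda|\le C$ on $\bT$, and hence on $\bD$.

Define
\[
 a_r=\frac{(e^{U_r}-f_r)\,\ol{g_r}}{\max\{|g_r|,\delta/8\}^2}
 +e^{U_r}\,\frac{e^{-g_rv}-1}{g_r},
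\]
where the last quotient is an entire function of $(g_r,v)$. By Lemma~\ref{L:log}(ii), $f_r+a_rg_r=e^\Lambda$. As $a_r$ is bounded and continuous on $\bD$, it follows that $a_r\in H^\infty$.

Moreover, $a_r$ is a fixed locally Lipschitz function of $(f_r,g_r,e^{U_r},v)$. On $\bT$, these four functions are bounded by $C$ and have local variance at most $C\Gamma$. Using \eqref{E:lip}, we obtain
\[
 |a_r|\le C,\qquad |f_r+a_rg_r|\ge1/C \qand V_{a_r}\le C(V_f+V_g)_r .
\]
The constants do not depend on $r$. Let $r\to1$, and apply Remark~\ref{R:limits}.
\end{proof}

Our first main result now follows.

\begin{thm}\label{T:bass}
For every positive superharmonic weight $\omega$,
\[ \bsr(\M_\omega)=1 .\]
Indeed, $\sup_\omega\beta(\M_\omega,t)<\infty$ for all $0<t\le1$. So every $\ell^\infty$ direct sum of these algebras also has Bass stable rank one.
\end{thm}

\begin{proof}
If $f$ and $g$ are as in the definition of $\beta(\M_\omega,t)$, then $\max\{|f|,|g|\}\ge t$ on $\bD$. Take $a$ from Theorem~\ref{T:variance} with $\delta=t$. Proposition~\ref{P:solid} and \eqref{E:inverse} bound the norms of $a$ and $(f+ag)^{-1}$ in terms of $t$ alone. Now apply Proposition~\ref{P:sum}.
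\end{proof}

\begin{cor}
Each $\M_\omega$ is completely finite in the sense of \cite{DJ}. That is, every unimodular row is the first row of an invertible matrix.
\end{cor}

\begin{proof}
If $\sum f_ix_i=1$, then $f_1+a\sum_{i\ge2}f_ix_i$ is invertible for some $a$. So invertible column operations reduce the row to $(1,0,\dots,0)$.
\end{proof}

\begin{rem}
Lemma~\ref{L:dominate} with $\phi=1$ shows that the function $a$ of Theorem~\ref{T:variance} satisfies $\int|a'|^2\omega\le C\int(|f'|^2+|g'|^2)\omega$ for all $\omega$ at once. So $H^\infty\cap\D_\omega$ has Bass stable rank one as well.
\end{rem}

\section{Paving a Carleson measure}\label{S:paving}

From now on $\omega=1$, and constants are again absolute. Let $\cH=W_0^{1,2}(2\bD)$ with the norm $\|\phi\|=\|\nabla\phi\|_2$.

\begin{defn}
For a measurable function $\mu\ge0$ on $\bD$, let $[\mu]$ be the least constant such that $\int_\bD|\phi|^2\mu\le[\mu]\,\|\phi\|^2$ for all $\phi\in\cH$.
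\end{defn}

It suffices to test either non-negative functions or real functions in $C_c^\infty(2\bD)$. We will use Hardy's inequality
\begin{equation}\label{E:hardy}
 \int_\bD\frac{|q|^2}{(1-|z|)^2}\le4\int_\bD|\nabla q|^2\quad\text{for }q\in W_0^{1,2}(\bD).
\end{equation}

\begin{lem}\label{L:sobolev}
For holomorphic $f$, the quantities $\|f\|_\M$ and $\|f\|_\infty+[\,|f'|^2]^{1/2}$ are comparable.
\end{lem}

\begin{proof}
There is a bounded extension operator from $\D$ into $\cH$. Together with \eqref{E:norm}, this bounds $\|f\|_\M$. Conversely, the restriction of $\phi\in\cH$ to $\bD$ has the form $\phi_1+\ol{\phi_2}+q$, where $\phi_i\in\D$ and $q\in W^{1,2}_0(\bD)$ have norms at most $C\|\phi\|$. Use \eqref{E:norm} for the first two terms. For the third, use \eqref{E:hardy} and $(1-|z|)|f'|\le\|f\|_\infty$.
\end{proof}

A set $E$ may carry a small part of the mass of $\mu$ without $[\mu1_E]$ being small. We will construct cells such that $[\mu1_E]$ is small whenever $E$ carries a small part of the mass of \textit{each} cell. For the rest of this section, fix $0<\gamma<1$, $M>0$ and a \textit{bounded} measurable function $\mu$ on $\bD$ such that
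\begin{equation}\label{E:standing}
 0\le\mu\le(1-|z|)^{-2},\qquad[\mu]\le\tfrac12 \qand \mu(\bD)\le M\le c_0\gamma .
\end{equation}
Here $c_0\le1/64$ is an absolute constant, to be chosen in Lemma~\ref{L:harnack}. Extend $\mu$ by zero to $2\bD$. No estimate will depend on $\|\mu\|_\infty$.

We begin with the classical device of a positive solution of the Schr\"odinger equation.

\begin{lem}\label{L:u}
There is a function $u\ge1$ in $C^1(\ol{2\bD})$, equal to $1$ on the boundary, such that $-\Delta u=\mu u$ and
\begin{enumerate}
\item $\int\mu u\le2M$ and $\int|\nabla\log u|^2\le2M$;
\item $[\,|\nabla\log u|^2]\le4$;
\item $(1-|z|)|\nabla\log u|\le C\sqrt M$ on $\bD$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $[\mu]\le1/2$, the Lax--Milgram theorem provides a real $u=1+u_0$, with $u_0\in\cH$, such that
\begin{equation}\label{E:weak}
 \int\nabla u\cdot\nabla\phi=\int\mu u\phi\quad\text{for all }\phi\in\cH .
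\end{equation}
Taking $\phi=\min\{u_0,0\}$ shows that $u_0\ge0$. Taking $\phi=u_0$ gives
\[
 \tfrac12\|u_0\|^2\le\int\mu u_0\le\sqrt{M/2}\,\|u_0\| ,
\]
and (i) follows. As $\mu u\in L^4$, elliptic regularity shows that $u\in C^1(\ol{2\bD})$.

For real $\phi\in C_c^\infty(2\bD)$, test \eqref{E:weak} with $\phi^2/u$. This gives
\[
 \int\phi^2|\nabla\log u|^2\le2\int\phi\,\nabla\phi\cdot\nabla\log u ,
\]
and (ii) follows from the Cauchy--Schwarz inequality.

For (iii), let $d=1-|z|$. On the disk $B(z,d/2)$, we have $\mu\le4/d^2$. So Harnack's inequality for $\Delta+\mu$ \cite[Theorem~8.20]{GT} gives $u\le Cu(z)$ on $B(z,d/8)$. Now $u-1$ is the Green potential of $\mu u$ in $2\bD$. Splitting the integral at $|\zeta-z|=d\sqrt M$, we get
\[
 |\nabla u(z)|\le C\int\frac{\mu(\zeta)u(\zeta)}{|z-\zeta|}\,dA(\zeta)
 \le\frac{Cu(z)}{d^2}\,d\sqrt M+\frac{CM}{d\sqrt M}\le\frac{C\sqrt M}{d}\,u(z). \qedhere
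\]
\end{proof}

Put $\Omega_0=2\bD$ and $\Omega_j=\{\log u>j\gamma\}$ for $j\ge1$. The subspaces $\cH_j=W_0^{1,2}(\Omega_j)$ form a finite nest in $\cH$. A function in $\cH_j$ vanishes a.e.\ off $\Omega_j$, so the embedding of $\cH$ into $L^2(\mu)$ is block triangular. The next lemma says that the blocks near the diagonal are small.

\begin{lem}\label{L:band}
If $j\ge0$ and $\phi\in\cH_j$, then $\int_{\Omega_j\setminus\Omega_{j+3}}|\phi|^2\mu\le C\gamma\|\phi\|^2$.
\end{lem}

\begin{proof}
We may take $\phi$ to be real and in $C_c^\infty(\Omega_j)$. Put $a=e^{j\gamma}$, $b=e^{(j+3)\gamma}$ and $y=(2b-a-u)^+$. Test \eqref{E:weak} with $\phi^2y^2$ to get
\[
 \int\phi^2y^2u\mu=\int\big(2\phi y^2\,\nabla\phi\cdot\nabla u-2\phi^2y|\nabla u|^2\big)
 \le\frac12\int y^3|\nabla\phi|^2 .
\]
On $\Omega_j$, we have $u\ge a$ and $y\le2(b-a)$. Off $\Omega_{j+3}$, we have $y\ge b-a$. So the integral in question is at most $4(e^{3\gamma}-1)\|\phi\|^2$.
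\end{proof}

The remaining blocks produce harmonic functions, which we control as follows.

\begin{lem}\label{L:harnack}
Let $j\ge1$, and let $O$ be a component of $\Omega_{j+1}$. If $\psi\ge0$ is harmonic on $\Omega_j$, then $\sup_O\psi\le9\inf_O\psi$.
\end{lem}

\begin{proof}
Fix $z_0\in O$, and let $d$ be the diameter of $O$. By Harnack's inequality, it suffices to show that $B(z_0,2d)\subset\Omega_j$. If this fails, then there is a point $z\in\partial\Omega_j$ with $|z-z_0|<2d$. At this point $u(z)=e^{j\gamma}$.

There is a path in $O$ from $z_0$ to a point at distance $d/3$. For $0<s<d/3$, let $y(s)$ be the first point on it at distance $s$ from $z_0$. For poles $\zeta\in\bD$, the Green function of $2\bD$ differs from $-\frac1{2\pi}\log|\cdot-\zeta|$ by a uniformly bounded function. Writing $\rho=|\zeta-z_0|$, we obtain
\[
 \gamma<u(y(s))-u(z)\le\int\Big(C+\frac1{2\pi}\log\frac{2d+\rho}{|s-\rho|}\Big)\mu(\zeta)u(\zeta)\,dA(\zeta).
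\]
The average of the logarithm over $0<s<d/3$ is bounded independently of $\rho$ and $d$. So Lemma~\ref{L:u}(i) gives $\gamma\le CM$. We choose $c_0$ small enough to rule this out.
\end{proof}

\begin{defn}
For $j\ge3$, a \textit{cell of level $j$} is a set $T=O\cap(\Omega_j\setminus\Omega_{j+1})$, where $O$ is a component of $\Omega_{j-1}$. Its \textit{class} is the residue of $j$ modulo $3$.
\end{defn}

The cells form a countable partition of $\Omega_3$.

\begin{thm}\label{T:paving}
If a measurable set $E\subset\bD$ satisfies $\mu(E\cap T)\le\gamma\mu(T)$ for every cell $T$, then $[\mu1_E]\le C\gamma$.
\end{thm}

\begin{proof}
Let $\phi\ge0$ be a unit vector in $\cH$, and let $Q_j$ be the orthogonal projection onto $\cH_j$. For $j\ge3$, set
\[
 \psi_j=(I-Q_{j-2})\phi \qand \phi_j=(Q_{j-2}-Q_{j+1})\phi .
\]
Then $\sum\|\phi_j\|^2\le3$, and $\phi=\psi_j+\phi_j$ a.e.\ off $\Omega_{j+1}$. The function $\psi_j$ is harmonic on $\Omega_{j-2}$, and it is non-negative by the weak maximum principle.

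Let $T$ be a cell of level $j$. By Lemma~\ref{L:harnack} and the hypothesis, $\int_{E\cap T}\psi_j^2\mu\le81\gamma\int_T\psi_j^2\mu$. Hence
\[
 \int_{E\cap T}\phi^2\mu\le2\int_T\phi_j^2\mu+162\gamma\int_T\psi_j^2\mu
 \le C\int_T\phi_j^2\mu+C\gamma\int_T\phi^2\mu .
\]
Sum over all cells. The first terms contribute at most $C\gamma$, by Lemma~\ref{L:band} applied to $\phi_j\in\cH_{j-2}$. The second terms contribute at most $C\gamma[\mu]$. Finally, the integral of $\phi^2\mu$ off $\Omega_3$ is at most $C\gamma$, by Lemma~\ref{L:band} with $j=0$.
\end{proof}

The values of a function on the cells of one class can be chosen independently, like coordinates in $\ell^\infty$.

\begin{lem}\label{L:cells}
Let scalars $c_T$ with $|c_T|\le t$ be given for the cells $T$ of one class. Then there is a Lipschitz function $w$ on $2\bD$, equal to $c_T$ on each of these cells, such that $|w|\le t$ and $|\nabla w|\le t\gamma^{-1}|\nabla\log u|$ a.e.
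\end{lem}

\begin{proof}
Let $b$ be the $1$-Lipschitz function on the line which equals $1$ on $[0,1]$ and vanishes off $(-1,2)$. If $T$ has level $j$ and comes from the component $O$, let $\chi_T=1_O\,b(\gamma^{-1}\log u-j)$. The second factor vanishes on $\partial O$, so these functions are Lipschitz with a common constant. Within one class, the sets $\{\chi_T\ne0\}$ are disjoint. Take $w=\sum c_T\chi_T$.
\end{proof}

\section{Holomorphic corrections}\label{S:correct}

The perturbations that we construct will not be holomorphic at first. We need to correct them with a much better bound on the uniform error than on the multiplier norm.

\begin{lem}\label{L:correct}
Let $R$ be a bounded locally Lipschitz function on $\bD$ such that $\|\nabla R\|_2\le\sigma$ and $(1-|z|)|\nabla R|\le\sigma$ a.e. Then there is a holomorphic function $k$ with
\[
 \sup_\bD|k-R|\le C\sigma,\qquad\|k'\|_2\le C\sigma
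\]
and
\[
 \|k\|_\M\le C\big(\|R\|_\infty+\sigma+[\,|\nabla R|^2]^{1/2}\big).
\]
\end{lem}

\begin{proof}
Write $R=H+q$, where $H$ is bounded and harmonic and $q\in W_0^{1,2}(\bD)$. Both gradients have $L^2$ norm at most $\sigma$. The mean value property gives $(1-|z|)|\nabla H|\le C\sigma$, so the same bound holds for $q$. Thus $q$ oscillates by at most $C\sigma$ on each disk $B(z,(1-|z|)/2)$. By \eqref{E:hardy}, the mean of $|q|$ on this disk is at most $C\sigma$. Therefore $|q|\le C\sigma$.

For real $\phi\in C_c^\infty(2\bD)$, we have $\int_\bD\nabla H\cdot\nabla(\phi^2\bar q)=0$. That is,
\[
 \int_\bD\phi^2|\nabla H|^2=\int_\bD\phi\nabla H\cdot\big(\phi\nabla\ol R+2\bar q\,\nabla\phi\big).
\]
Hence $[\,|\nabla H|^2]^{1/2}\le[\,|\nabla R|^2]^{1/2}+C\sigma$.

Fourier series show that $V_H(0)\le C\|\nabla H\|_2^2$. By conformal invariance, $V_H\le C\sigma^2$ everywhere. Take $v$ from Lemma~\ref{L:AAK} for the boundary function of $H$, and let $k=H-Pv\in H^\infty$. Then $|k-R|\le\|v\|_\infty+|q|\le C\sigma$. Also $V_k\le25V_H$, so
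\[
 G(|k'|^2)\le G(13|\nabla H|^2)\le C\sigma^2 .
\]
By Lemma~\ref{L:dominate},
\[
 \int|\phi k'|^2\le C\int|\phi|^2|\nabla H|^2+C\sigma^2\int|\phi'|^2\quad\text{for }\phi\in\D .
\]
The choice $\phi=1$ bounds $\|k'\|_2$. Extending $\phi$ to an element of $\cH$ and using \eqref{E:norm} bounds $\|k\|_\M$.
\end{proof}

We use this to push a multiplier away from zero, provided that it omits most values near zero.

\begin{lem}\label{L:push}
There is an absolute constant $\kappa>0$ with the following property. Let $f\in\M$ and $\eta>0$, and put $\mu=|f'|^2\,1_{\{|f|<4\eta\}}$. If $\mu(\bD)\le\kappa\eta^2$, then there is an invertible element of $\M$ within $C(\eta+[\mu]^{1/2})$ of $f$.
\end{lem}

\begin{proof}
We may suppose that $f$ is non-constant, that $\kappa\le1/9$, and by scaling that $\eta=1$. The set $f(\bD)\cap4\bD$ has area at most $\kappa$. So the compact set $\ol\bD\setminus f(\bD)$ has area at least $1$. Let $\lambda$ be normalized area measure on it. Define holomorphic functions
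\[
 L(z)=\int\log(f(z)-a)\,d\lambda(a) \qand J(w)=\int\log(1-a/w)\,d\lambda(a)
\]
for $z\in\bD$ and $|w|>1$. In $L$, we use the branches whose imaginary part at $z=0$ lies in $[0,2\pi)$. In $J$, we use the principal branch. Since $\lambda$ has density at most $1$, we have $|\re L|\le C$ and $|L'|\le C|f'|$ on $\{|f|\le3\}$.

On $\{|f|>1\}$, the holomorphic function $e^{L-J(f)}/f$ has modulus one. So it equals $e^{is}$, where $s$ is locally constant with values in $[0,2\pi)$. Fix a smooth real function $b$, equal to $0$ for $|w|\le2$ and to $1$ for $|w|\ge3$. Put
\[
 F=\exp\big(L-b(f)(J(f)+is)\big).
\]
This is smooth on $\bD$, and it equals $f$ where $|f|\ge3$. Where $|f|\le3$, it satisfies $1/C\le|F|\le C$ and $|\nabla F|\le C|f'|$. Hence $|F|\ge c_1$ on $\bD$ for an absolute constant $c_1>0$, and $R=F-f$ satisfies
\[
 |R|\le C \qand |\nabla R|^2\le C|f'|^2\,1_{\{|f|\le3\}}\le C\mu .
\]

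Suppose that $|f(z)|\le3$. By comparing areas, $f$ omits values $a_1$ and $a_2$ with
\[
 |a_1-f(z)|<\sqrt\kappa \qand 2\sqrt\kappa<|a_2-f(z)|<3\sqrt\kappa .
\]
Then $(f-a_1)/(a_2-a_1)$ omits $0$ and $1$, and has modulus at most $1$ at $z$. By Schottky's theorem, it is bounded by $C$ on $B(z,(1-|z|)/2)$. So $(1-|z|)|f'(z)|\le C\sqrt\kappa$.

Thus Lemma~\ref{L:correct} applies to $R$ with $\sigma=C\sqrt\kappa$. It gives a function $k$ with $\|k\|_\M\le C(1+[\mu]^{1/2})$ and $|f+k|\ge c_1-C\sqrt\kappa$. If $\kappa$ is small enough, then $f+k$ is invertible by \eqref{E:inverse}.
\end{proof}

\section{Topological stable rank of the Dirichlet multipliers}\label{S:tsr}

Lemma~\ref{L:push} gives a small perturbation only when $[\mu]$ is small. We now use the paving theorem to arrange this.

\begin{prop}\label{P:thin}
Suppose that $f\in\M$ satisfies $\int_{\{|f|<t\}}|f'|^2=o(t^2)$ as $t\to0$. Then $f$ is a limit of invertible elements of $\M$.
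\end{prop}

\begin{proof}
By Lemma~\ref{L:sobolev}, we may scale $f$ so that $\|f\|_\infty\le1$ and $[\,|f'|^2]\le1/2$. Fix $0<\gamma<1$. For $t>0$, set
\[
 M=t^3+\int_{\{|f|<4t\}}|f'|^2,\qquad t_i=(\sqrt\gamma/4)^{i-1}t \qand \tau=t_4 .
\]
Then $M=o(t^2)$, while $\tau/t$ depends only on $\gamma$. We will take $t$ small, depending on $f$ and $\gamma$.

For $r<1$, consider the truncation
\[
 \mu_r=|f'|^2\,1_{\{|f|<4t,\ |z|<r\}} .
\]
For small $t$, it satisfies \eqref{E:standing} for every $r$. Form its cells, and number the classes $1,2,3$.

We construct $w_1,w_2,w_3$ in turn. Given the earlier ones, put $F_i=f+\sum_{l<i}w_l$. Let $T$ be a cell of class $i$. By Fubini's theorem, the average of
\[
 \mu_r\big(T\cap\{|F_i+c|<\sqrt\gamma\,t_i\}\big)
\]
over the disk $|c|\le t_i$ is at most $\gamma\mu_r(T)$. Choose $c_T$ in this disk for which the same bound holds. Let $w_i$ be the function given by Lemma~\ref{L:cells}, so that $|w_i|\le t_i$.

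Put $w=w_1+w_2+w_3$. Observe that $2\tau+\sum_{i<l\le3}t_l\le4t_{i+1}=\sqrt\gamma\,t_i$. So $E=\{|f+w|<2\tau\}$ is contained in $\{|F_i+w_i|<\sqrt\gamma\,t_i\}$ for each $i$. Hence $\mu_r(E\cap T)\le\gamma\mu_r(T)$ for every cell, and Theorem~\ref{T:paving} gives $[\mu_r1_E]\le C\gamma$.

We have $|w|\le2t$ and $|\nabla w|\le2t\gamma^{-1}|\nabla\log u|$. By Lemma~\ref{L:u}, we may apply Lemma~\ref{L:correct} to $w$ with $\sigma=Ct\sqrt M/\gamma$. This is $o(t)$, and it does not depend on $r$. So for small $t$, we obtain holomorphic functions $k_r$ with $|k_r-w|\le\tau$. They satisfy
\[
 |k_r|\le3t,\quad\|k_r'\|_2\le C\sigma,\quad\|k_r\|_\M\le Ct/\gamma,\quad
 \big[\mu_r1_{\{|f+k_r|<\tau\}}\big]\le C\gamma .
\]

Let $k$ be a locally uniform limit of the $k_r$ along a sequence $r\to1$. The first three bounds hold for $k$, by Remark~\ref{R:limits}. Put $f_1=f+k$. If $|f_1(z)|<\tau$, then $|f(z)|<4t$, and $|f(z)+k_r(z)|<\tau$ eventually. By Fatou's lemma, $[\,|f'|^2\,1_{\{|f_1|<\tau\}}]\le C\gamma$. Therefore $\mu=|f_1'|^2\,1_{\{|f_1|<\tau\}}$ satisfies
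\[
 \mu(\bD)\le2M+C\sigma^2=o(\tau^2) \qand [\mu]\le C\gamma+Ct^2/\gamma^2 .
\]

For small $t$, Lemma~\ref{L:push} applies to $f_1$ with $\eta=\tau/4$. So there is an invertible multiplier within $C(\sqrt\gamma+t/\gamma)$ of $f$. Let $t\to0$, and then let $\gamma\to0$.
\end{proof}

\begin{thm}\label{T:dense}
The functions $pu$, where $p$ is a polynomial with all of its zeros in $\bD$ and $u$ is invertible in $\M$, are norm dense in $\M$.
\end{thm}

\begin{proof}
It suffices to approximate a non-constant $f\in\M$. Let $n(w)$ be the number of solutions of $f=w$ in $\bD$, counted with multiplicity. Then $\int_\bC n=\int_\bD|f'|^2<\infty$. So there are arbitrarily small Lebesgue points $c$ of $n$ with $n(c)<\infty$. Fix one, and write $f-c=pf_0$, where $p$ is a polynomial with zeros in $\bD$ and $f_0$ has no zeros. It suffices to show that Proposition~\ref{P:thin} applies to $f_0$. In the rest of this proof, constants may depend on $f$ and $c$.

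Choose $r<1$ so that the zeros of $p$ lie in $r\bD$. The function $f_0$ is bounded, and $|f_0'|\le C(|f'|+|f_0|)$ for $|z|\ge r$. Hence $f_0\in\M$. By Rouch\'e's theorem, $f=w$ has exactly $n(c)$ solutions in $r\bD$ when $w$ is near $c$. So for small $t$,
\[
 \int_{\{|z|\ge r,\ |f-c|<t\}}|f'|^2=\int_{|w-c|<t}\big(n(w)-n(c)\big)\,dA(w)=o(t^2).
\]
For small $t$, the set $S_t=\{|f_0|<t\}$ lies in $\{|z|\ge r,\ |f-c|<Ct\}$. Its area tends to zero with $t$. Therefore
\[
 \int_{S_t}|f_0'|^2\le C\int_{S_t}|f'|^2+Ct^2A(S_t)=o(t^2). \qedhere
\]
\end{proof}

We can now give the full analogue of Theorem~\ref{T:known}.

\begin{thm}\label{T:main}
The multiplier algebra of the Dirichlet space satisfies
\[ \bsr(\M)=1 \qand \tsr(\M)=2 .\]
\end{thm}

\begin{proof}
The first statement is contained in Theorem~\ref{T:bass}. By Theorem~\ref{T:dense}, any pair in $\M^2$ is close to a pair $(p_1u_1,p_2u_2)$ with $p_i$ non-zero polynomials and $u_i$ invertible. After a small constant is added to $p_2$, the polynomials are relatively prime, and then the pair is unimodular. So $\tsr(\M)\le2$. By Hurwitz's theorem, the function $z$ is not a limit of invertible multipliers. So $\tsr(\M)\ne1$.
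\end{proof}

Theorem~\ref{T:dense} has no analogue for $H^\infty$, because every function close to an infinite interpolating Blaschke product has infinitely many zeros. So the other weights need a further idea. Also, the choice of a Lebesgue point is not quantitative, and we obtain no bound for the stable range function $\rho_2(\M,t)$ of \cite{DJ}.

\begin{ques}
Is $\tsr(\M_\omega)=2$ for every positive superharmonic weight $\omega$? Is $\rho_2(\M,t)$ finite for all $0<t\le1$?
\end{ques}

\end{document}
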